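\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bl}{\mathscr{B}}
\newcommand{\BM}{\mathrm{BMOA}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\Me}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\ess}{\sigma_{ess}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

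\title[The spectrum of an arbitrary Hausdorff matrix]{The spectrum of an arbitrary Hausdorff matrix on BMOA and the Bloch space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Hausdorff matrices that are bounded on BMOA or on the Bloch space, and find the spectrum, essential spectrum and Fredholm index of all of them. The spectrum is the closure of the range of the Mellin transform for a large class of measures, but not for every positive measure, and it can be different on the two spaces.
\end{abstract}

\maketitle

\section{Introduction}

The Hausdorff matrix of a complex sequence $(\mu_n)_{n\ge0}$ is the lower triangular matrix $\Ha=(c_{n,k})$, where
\[
c_{n,k}=\binom nk\sum_{j=0}^{n-k}(-1)^j\binom{n-k}{j}\mu_{k+j},\qquad 0\le k\le n.
\]
It acts on power series by multiplying their sequence of coefficients. Its transpose $\Ah$ acts on polynomials in the same way. We write $\Ha_\mu$ when $\mu_n=\int t^n\,d\mu(t)$ for a Borel measure $\mu$ on $(0,1]$.

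On $H^2=\ell^2$ these matrices are fully understood. The bounded ones correspond to bounded analytic functions, by the work of Shields and Wallen \cite{SW}, and Deddens \cite{De} computed their spectra. Leibowitz \cite{Le} found the spectrum on $\ell^p$ for absolutely continuous measures. Boundedness on Hardy spaces and other spaces of analytic functions in the unit disc $\D$ was studied in \cite{GS,GP}. In particular, for positive $\mu$, the operator $\Ha_\mu$ is bounded on BMOA, or on the Bloch space $\Bl$, exactly when $\int t^{-1}d\mu(t)<\infty$ \cite{GP}.

Let $\Pi=\{\re s>0\}$. We call a complex measure $\mu$ on $(0,1]$ \emph{admissible} if $\int t^{-1}d|\mu|(t)<\infty$. Its Mellin transform
\[
\Me\mu(s)=\int_{(0,1]}t^{s-1}\,d\mu(t)
\]
is then bounded and continuous on $\overline\Pi$. Abadias and Oliva-Maza \cite{AO} used the sectorial functional calculus to find spectra of Hausdorff matrices on Hardy, Bergman and related spaces. By combining that method with duality, Galanopoulos, Mahillo, Oliva-Maza and Siskakis obtained the following result \cite[Theorems 1.1 and 1.2]{GMOS}.

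\medskip
\noindent\textbf{Theorem A.} \textit{Let $\mu$ be positive and admissible. Assume that $m=\Me\mu$ extends to a bounded analytic function on a sector $\{|\arg s|<\vartheta\}$ with $\vartheta>\pi/2$, and has limits at $0$ and $\infty$ in this sector which are attained at a polynomial rate. Then, on both BMOA and $\Bl$,
\begin{equation}\label{eq:A}
\sigma(\Ha_\mu)=m(\overline\Pi)\cup\{\mu(\{1\})\},\qquad \ess(\Ha_\mu)=m(i\R)\cup\{\mu(\{1\})\}.
\end{equation}
For $\lambda\notin\ess(\Ha_\mu)$, the operator $\lambda I-\Ha_\mu$ is injective, and the codimension of its range is the number of zeros of $m-\lambda$ in $\Pi$.}
\medskip

Here $\ess$ is the Fredholm essential spectrum, and zeros are always counted with multiplicity.

Our aim is to solve the spectral problem with no hypothesis other than boundedness of the matrix. This requires some notation. Throughout, $X$ is either BMOA or $\Bl$. We write $\hat f(\xi)=\int f(x)e^{-ix\xi}dx$, and $W$ is the algebra $\{\hat f:f\in L^1(\R)\}$ with norm $\norm{\hat f}_W=\norm f_1$. Fix an even smooth function $\varphi_0$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $j\ge1$ put
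\[
\varphi_j(\xi)=\bigl(\varphi_0(2^{-j}\xi)-\varphi_0(2^{1-j}\xi)\bigr)\mathbf 1_{\xi>0},\qquad \varphi_{-j}(\xi)=\varphi_j(-\xi).
\]
Let $\MM_\Bl$ be the algebra of functions $k$ on $\R$ such that
\[
\norm k_{\MM_\Bl}=\sup_{j\in\Z}\norm{\varphi_jk}_W<\infty,
\]
and let $\MM_\BM$ be the algebra of Fourier multipliers of the local Hardy space $h^1(\R)$; see Section~\ref{sec:mult}. For $m\in H^\infty(\Pi)$, the boundary function is $m^*(\xi)=m(i\xi)$. We first identify the bounded matrices.

\begin{theorem}\label{th:bounded}
The Hausdorff matrix $\Ha$ of a complex sequence $(\mu_n)$ is bounded on $X$ if and only if there is $m\in H^\infty(\Pi)$ such that
\[
\mu_n=m(n+1)\quad(n\ge0)\qquad\text{and}\qquad m^*\in\MM_X.
\]
The function $m$ is unique and continuous on $\overline\Pi$, and $\norm\Ha\asymp\norm{m^*}_{\MM_X}$.
\end{theorem}

We call $m$ the \emph{symbol} of $\Ha$. For admissible $\mu$, the symbol of $\Ha_\mu$ is $\Me\mu$. Let $C(m)$ be the set of limit points of $m(s)$ as $s\to\infty$ in $\overline\Pi$. Let $\Sigma_X(k)$ be the spectrum of $k$ in $\MM_X$. Thus $\lambda\notin\Sigma_X(k)$ means that $k$ omits the value $\lambda$ and $1/(\lambda-k)\in\MM_X$.

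\begin{theorem}\label{th:spectrum}
Let $\Ha$ be any Hausdorff matrix that is bounded on $X$, and let $m$ be its symbol. Then
\[
\sigma(\Ha)=\overline{m(\Pi)}\cup\Sigma_X(m^*),\qquad \ess(\Ha)=C(m)\cup\Sigma_X(m^*).
\]
The operator $\lambda I-\Ha$ is injective unless it is zero. For $\lambda\notin\ess(\Ha)$, the codimension of its range is the number of zeros of $m-\lambda$ in $\Pi$.
\end{theorem}

For a large class of measures, which includes all those without a continuous singular part, the multiplier algebras disappear from the answer.

\begin{theorem}\label{th:natural}
Let $\mu=\mu'+\mu''$, where $\mu',\mu''$ are admissible complex measures and $\mu'$ is discrete. Assume that $\mu''$ is absolutely continuous, or that $(\Me\mu'')^*\in L^p(\R)$ for some $p<\infty$. Then, on both BMOA and $\Bl$,
\[
\sigma(\Ha_\mu)=\overline{\Me\mu(\Pi)},\qquad \ess(\Ha_\mu)=\Me\mu(i\R)\cup\overline{\Me\mu'(\Pi)}.
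\]
If $\mu'$ is a multiple of $\delta_1$, these formulas reduce to \eqref{eq:A}.
\end{theorem}

The hypothesis of Theorem A implies that $m(i\xi)-\mu(\{1\})=O(|\xi|^{-\alpha})$ for some $\alpha>0$. By Theorem~\ref{th:natural}, this estimate alone gives \eqref{eq:A}. One might expect that $\sigma(\Ha_\mu)=\overline{\Me\mu(\Pi)}$ for every positive admissible measure, or at least that the spectrum is the same on the two spaces. Both statements are false.

\begin{theorem}\label{th:discs}
Let $0<r_1\le r_2\le\sqrt{r_1}$ and $0<\delta<1$. There is a positive measure $\mu$ with $\int t^{-1}d\mu(t)=1$ such that $m=\Me\mu$ tends to $0$ at infinity in $\overline\Pi$, satisfies $|m(s)-(1+s)^{-1}|\le\delta$ on $\overline\Pi$, and
\begin{align*}
\sigma(\Ha_\mu)&=m(\overline\Pi)\cup r_1\overline\D,&\ess(\Ha_\mu)&=m(i\R)\cup r_1\overline\D&&\text{on }\Bl,\\
\sigma(\Ha_\mu)&=m(\overline\Pi)\cup r_2\overline\D,&\ess(\Ha_\mu)&=m(i\R)\cup r_2\overline\D&&\text{on }\BM.
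\end{align*}
\end{theorem}

Here $\re m\ge-\delta$. So if $\delta<r_1<r_2$, then $\overline{m(\Pi)}$, the spectrum on $\Bl$ and the spectrum on BMOA are three different sets. The two discs are the contributions of the high frequencies to $\Sigma_X(m^*)$. Lemma~\ref{lem:infinity} shows that the radii of these contributions always satisfy $r_1\le r_2\le\sqrt{r_1}$ under this normalization.

Finally, polynomial decay cannot be replaced by any slower rate.

\begin{theorem}\label{th:decay}
Let $\omega:[0,\infty)\to(0,1]$ be nonincreasing, with $\xi^\alpha\omega(\xi)\to\infty$ as $\xi\to\infty$ for every $\alpha>0$. There is a positive admissible measure $\mu$ such that $|\Me\mu(i\xi)|\lesssim\omega(|\xi|)$ and, on both BMOA and $\Bl$,
\[
-1\in\ess(\Ha_\mu)\setminus\overline{\Me\mu(\Pi)}.
\]
\end{theorem}

The last two theorems are instances of the Wiener--Pitt phenomenon \cite{WP}. Zafran \cite{Za} discovered that it occurs for measures acting by convolution on $H^1$ and on Lipschitz spaces of the circle. See \cite{OWZ} for recent work, and \cite{Sem} for an announced example on $H^1_0(\T)$ whose spectrum is a disc. Our proof of Theorem~\ref{th:discs} starts from the classical mutual singularity of the powers of a Riesz product, and modifies the product so as to separate the two spaces. Theorem~\ref{th:decay} uses random point masses, in the manner of K\"orner \cite{Ko}.

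We take from \cite{GMOS} the idea of passing to a predual, as well as the factorization that gives the index. In place of the sectorial calculus we use a maximum principle (Lemma~\ref{lem:max}), which compares a Hausdorff matrix with a convolution operator on the line.

Section~\ref{sec:prelim} sets up a half-plane model and the multiplier algebras. Sections~\ref{sec:bounded} to~\ref{sec:decay} prove the theorems in order, and Section~\ref{sec:examples} contains examples. A description of two spaces on a strip is left to the appendix.

\section{Preliminaries}\label{sec:prelim}

We use standard facts on Hardy and Bergman spaces as found in \cite{Du,Zh}.

\subsection{A half-plane model for the preduals}

Let $D^1$ be the space of analytic functions on $\D$ whose derivative is in the Bergman space $A^1$. Put $X_*=H^1$ if $X=\BM$ and $X_*=D^1$ if $X=\Bl$. Polynomials are dense in $X_*$, and $X$ is the dual of $X_*$ under the bilinear pairing
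\[
\Bigl\langle\sum a_nz^n,\sum b_nz^n\Bigr\rangle=\sum a_nb_n,
\]
where the second function is a polynomial. For $\Bl$ this is the Bloch--Bergman duality composed with the isomorphism $g\mapsto(zg)'$ of $D^1$ onto $A^1$.

For $b\ge0$ let $\Pi_b=\{\re u>b\}$. Define
\[
Y_b=H^1(\Pi_b),\quad\gamma=1\quad\text{if }X=\BM;\qquad Y_b=A^1(\Pi_b),\quad\gamma=2\quad\text{if }X=\Bl.
\]
Restriction is a contraction from $Y_0$ to $Y_b$, and $\norm F_{Y_0}=\sup_{b>0}\norm F_{Y_b}$ for $F$ analytic in $\Pi$. The function
\[
e_s(u)=u^{-\gamma-s}
\]
belongs to $Y_1$ exactly when $s\in\Pi$. The map $s\mapsto e_s$ is analytic from $\Pi$ to $Y_1$, and $\norm{e_s}\le e^{\pi|\im s|/2}\norm{e_{\re s}}$.

\begin{lemma}\label{lem:model}
The functions $e_{n+1}$, $n\ge0$, span a dense subspace of $Y_1$. The Hausdorff matrix $\Ha$ of $(\mu_n)$ is bounded on $X$ if and only if there is a bounded operator $T$ on $Y_1$ with $Te_{n+1}=\mu_ne_{n+1}$ for all $n\ge0$. In that case $\Ha$ is similar to the Banach space adjoint of $T$, through a fixed isomorphism.
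\end{lemma}

\begin{proof}
We have $\langle\Ha f,g\rangle=\langle f,\Ah g\rangle$ for every power series $f$ and every polynomial $g$. Hence $\Ha$ is bounded on $X$ if and only if $\Ah$ extends boundedly to $X_*$, and then $\Ha=\Ah^*$. Moreover,
\[
\Ah(1-z)^n=\mu_n(1-z)^n.
\]
Indeed, this identity is linear in $(\mu_0,\dots,\mu_n)$, and it holds when $\mu_k=t^k$, because then $\Ah g(z)=g(tz+1-t)$. So it suffices to find an isomorphism of $X_*$ onto $Y_1$ taking $(1-z)^n$ to a multiple of $e_{n+1}$.

For $H^1$, take $g\mapsto u^{-2}g(1-2/u)$. For $D^1$, compose the isomorphism $h\mapsto u^{-4}h(1-2/u)$ of $A^1$ onto $A^1(\Pi_1)$ with
\[
Jg=\frac{2g}{1-z}-g',\qquad J(1-z)^n=(n+2)(1-z)^{n-1}.
\]
The map $J:D^1\to A^1$ is bounded, since $D^1\subset H^1$ and $|1-z|^{-1}dA$ is a Carleson measure. It is injective, since $(1-z)^{-2}\notin D^1$. Given $h\in A^1$, the function
\[
g(z)=(1-z)\int_0^1t^2h(tz+1-t)\,dt
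\]
satisfies $\norm{g/(1-z)}_{A^1}\le\norm h_{A^1}$, by a change of variable in the area integral. The equation $Jg=h$ holds for polynomials $h$, and so for all $h$ by approximation. It also shows that $g'\in A^1$. Thus $J$ is onto.
\end{proof}

\subsection{Dilations and translations}

Put
\[
V_tF(u)=e^{\gamma t}F(e^tu),\qquad S_aF(u)=F(u+a).
\]
The operator $V_t$ maps $Y_b$ isometrically onto $Y_{be^{-t}}$. So $(V_t)_{t\in\R}$ is a group of isometries of $Y_0$, and $(V_t)_{t\ge0}$ is a contraction semigroup on $Y_1$, with
\[
V_te_s=e^{-st}e_s.
\]
The operator $S_1$ maps $Y_1$ isometrically onto $Y_0$. For $a\in\overline\Pi$, $S_a$ is a contraction on $Y_0$, and it is an invertible isometry when $a\in i\R$. Testing on the functions $e_{n+1}\in Y_1$ and $S_1e_{n+1}\in Y_0$, whose spans are dense, shows that all these families are strongly continuous, and that $a\mapsto S_aF$ is analytic in $\Pi$ for $F\in Y_0$.

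The generator of $(V_t)_{t\ge0}$ on $Y_1$ is
\[
LF=uF'+\gamma F.
\]
Its domain is the whole of $\{F\in Y_1:uF'\in Y_1\}$, because $I-L$ is injective on this set. Solving the differential equation shows that $\ker(L+s)=\C e_s$ for $s\in\Pi$, and that $L$ has no other eigenvectors.

\subsection{The multiplier algebras}\label{sec:mult}

Goldberg's local Hardy space \cite{Go} can be defined as
\[
h^1=\{g\in L^1(\R):\tanh(\pi\xi/2)\hat g\in W\},\qquad \norm g_{h^1}=\norm g_1+\norm{\tanh(\pi\xi/2)\hat g}_W,
\]
since $\tanh(\pi\xi/2)$ differs from a smoothly truncated sign function by a Schwartz function. If $\supp\hat g\subset[0,\infty)$, then $\norm g_{h^1}\asymp\norm g_1$, and likewise for $(-\infty,0]$. The algebra $\MM_\BM$ consists of the $k\in L^\infty$ for which $\hat g\mapsto k\hat g$ is bounded on $h^1$, with the operator norm. Testing on $\hat g=\varphi_j$ gives a continuous inclusion $\MM_\BM\subset\MM_\Bl$. The latter is the classical multiplier algebra of the Besov space $B^0_{1,1}$; see \cite[Section 2.6]{Tr}. Up to equivalence of norms, both are commutative unital Banach algebras of bounded continuous functions. Both contain the Fourier transforms of finite measures.

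Let $I_0=[-4,4]$ and $I_{\pm j}=\pm[2^{j-2},2^{j+2}]$ for $j\ge1$. The $W$-norm is dilation invariant, and it is dominated by the $C^1$-norm for functions supported in a fixed interval. Inserting a smooth cutoff therefore gives
\begin{equation}\label{eq:cutoff}
\norm{\varphi_jhk}_W\lesssim\norm{\varphi_jk}_W\,\sup_{\xi\in I_j}\bigl(|h(\xi)|+(1+|\xi|)|h'(\xi)|\bigr).
\end{equation}

To a function $F$ analytic in $\Pi$ we associate
\begin{equation}\label{eq:strip}
G(w)=e^{-\gamma w}F(e^{-w}),\qquad|\im w|<\pi/2.
\end{equation}
Then $V_tF$ corresponds to $G(\cdot-t)$, and $e_s$ corresponds to $e^{sw}$. We write $\hat G$ for the Fourier transform of $G|_\R$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:strip}
The map $F\mapsto G|_\R$ is bounded from $Y_0$ to $L^1(\R)$. A function $k\in L^\infty(\R)$ belongs to $\MM_X$ if and only if $\hat G\mapsto k\hat G$ defines a bounded operator on $Y_0$, and the norm of this operator is comparable to $\norm k_{\MM_X}$. The functions $F$ for which $G$ is a finite linear combination of real translates of $e^{-w^2}$ form a dense subspace $\mathcal G$ of $Y_0$.
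\end{lemma}

The compactly supported elements of $W$ form an ideal of $\MM_X$, and they are dense in $W$. So the closure $\overline W$ of $W$ in $\MM_X$ is an ideal, and it is proper because its elements vanish at infinity. Let $\Sigma_X^\infty(k)$ be the spectrum of $k$ in $\MM_X/\overline W$, and let $\varrho_X(k)$ be the corresponding spectral radius.

\begin{lemma}\label{lem:infinity}
For $k\in\MM_X$ we have $\Sigma_X(k)=k(\R)\cup\Sigma_X^\infty(k)$. If $\nu$ is a finite complex measure on $\R$, then $\Sigma^\infty_\Bl(\hat\nu)\subset\Sigma^\infty_\BM(\hat\nu)$, and
\begin{equation}\label{eq:rho}
\varrho_\Bl(\hat\nu)=\lim_{n\to\infty}\Bigl(\limsup_{|j|\to\infty}\norm{\varphi_j\hat\nu^n}_W\Bigr)^{1/n},\qquad
\varrho_\BM(\hat\nu)\le\sqrt{\varrho_\Bl(\hat\nu)\norm\nu}.
\end{equation}
\end{lemma}

\begin{proof}
If a character $\chi$ of $\MM_X$ does not vanish on $W$, its restriction to $W$ is evaluation at some $\xi\in\R$. Choose a compactly supported $h\in W$ with $h(\xi)=1$. Then $\chi(k)=\chi(kh)=k(\xi)$. This proves the first assertion. The inclusion of spectra follows from $\MM_\BM\subset\MM_\Bl$.

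For $J\ge1$ put $k_J=(1-\varphi_0(2^{-J}\cdot))k$. Then $k-k_J\in W$ and $\norm{k_J}_{\MM_\Bl}\lesssim\sup_{|j|\ge J}\norm{\varphi_jk}_W$. Also $\norm{\varphi_jh}_W\to0$ as $|j|\to\infty$ for $h\in W$. Hence the norm of $k$ in $\MM_\Bl/\overline W$ is comparable to $\limsup_{|j|\to\infty}\norm{\varphi_jk}_W$, which gives the formula for $\varrho_\Bl$.

For the last inequality we use the Triebel--Lizorkin spaces $F^0_{1,q}$, whose norm is the $L^1(\ell^q)$-norm of the sequence of dyadic pieces. We need two standard facts: $h^1=F^0_{1,2}$, and complex interpolation gives $[F^0_{1,1},F^0_{1,q}]_\theta=F^0_{1,2}$ when $2<q<\infty$ and $1/2=1-\theta+\theta/q$. See \cite[Sections 2.4.7 and 2.5.8]{Tr} and \cite{FJ}. Convolution with a measure $\kappa$ has norm $\lesssim\norm{\hat\kappa}_{\MM_\Bl}$ on $F^0_{1,1}=B^0_{1,1}$. By Minkowski's inequality it has norm at most $\norm\kappa$ on $F^0_{1,q}$. Thus
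\[
\norm{\hat\kappa}_{\MM_\BM}\le C_\theta\norm{\hat\kappa}_{\MM_\Bl}^{1-\theta}\norm\kappa^\theta,\qquad 1/2<\theta<1.
\]
Take $\hat\kappa=(\hat\nu^n)_J$, for which $\norm\kappa\lesssim\norm\nu^n$. Let $J\to\infty$, take $n$th roots, and let $n\to\infty$. We get $\varrho_\BM(\hat\nu)\le\varrho_\Bl(\hat\nu)^{1-\theta}\norm\nu^\theta$. Now let $\theta\to1/2$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\nu$ be a finite measure on $\R$. Suppose that $\norm{g_j}_1=1$, $\norm{\nu*g_j-\lambda g_j}_1\to0$ and $R_j\to\infty$.
\begin{enumerate}[(i)]
\item If $\supp\hat g_j\subset[R_j,\infty)$, then $\lambda\in\Sigma^\infty_\BM(\hat\nu)$.
\item If $\supp\hat g_j\subset[R_j,2R_j]$, then $\lambda\in\Sigma^\infty_\Bl(\hat\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\lambda\notin\Sigma_X^\infty(\hat\nu)$, there is $h\in\MM_X$ with $h(\hat\nu-\lambda)=1-b_1-b_2$, where $b_1\in W$ has compact support and $b_2$ is so small that $1-b_2$ is invertible. After dividing $h$ by $1-b_2$, we have $h(\hat\nu-\lambda)=1$ off a compact set. Put $d_j=\nu*g_j-\lambda g_j$. Then $\hat g_j=h\hat d_j$ for large $j$, and it follows that $\norm{g_j}_1\lesssim\norm{d_j}_1$. In case (i) this is because $\norm{d_j}_{h^1}\asymp\norm{d_j}_1$. In case (ii) it is because at most four of the $\varphi_l$ are nonzero on $[R_j,2R_j]$. This contradicts the hypothesis.
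\end{proof}

Finally, admissible measures $\mu$ correspond bijectively to finite measures $\nu$ on $[0,\infty)$, where $\nu$ is the image of $t^{-1}d\mu(t)$ under $t\mapsto-\log t$. We have
\begin{equation}\label{eq:nu}
\Me\mu(s)=\LL\nu(s):=\int e^{-sx}\,d\nu(x),\qquad(\Me\mu)^*=\hat\nu.
\end{equation}

\section{Proof of Theorem \ref{th:bounded}}\label{sec:bounded}

The main point is to bound an average of the semigroup on $Y_1$ by the same average of the group on $Y_0$.

\begin{lemma}\label{lem:max}
For $f\in L^1(0,\infty)$,
\[
\norm[\Big]{\int_0^\infty f(t)V_t\,dt}_{Y_1\to Y_1}\le\norm[\Big]{\int_0^\infty f(t)V_t\,dt}_{Y_0\to Y_0}.
\]
\end{lemma}

\begin{proof}
For $F\in Y_0$ and $a\in\overline\Pi$ put
\[
K(a)F=\int_0^\infty f(t)\,V_tS_{(e^t-1)a}F\,dt.
\]
Since $(e^t-1)a\in\overline\Pi$, this $Y_0$-valued function of $a$ is bounded and continuous on $\overline\Pi$, and analytic in $\Pi$. Observe that
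\[
V_tS_{(e^t-1)a}F(u)=e^{\gamma t}F\bigl(e^t(u+a)-a\bigr)=S_aV_tS_{-a}F(u).
\]
For $a\in i\R$ this gives $K(a)=S_aK(0)S_a^{-1}$, so $\norm{K(a)}=\norm{K(0)}$. The maximum principle for bounded analytic functions in a half-plane now gives $\norm{K(1)}\le\norm{K(0)}$. By the same identity, the isometry $S_1:Y_1\to Y_0$ conjugates $\int f(t)V_t\,dt$ on $Y_1$ to $K(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bounded}]
The function $m$ is unique because the positive integers do not satisfy the Blaschke condition in $\Pi$. If $m^*\in\MM_X$, then $m$ is the Poisson integral of a bounded continuous function, so it is continuous on $\overline\Pi$.

\emph{Sufficiency.} Let $m\in H^\infty(\Pi)$ with $m^*\in\MM_X$, and put $m_\eps(s)=m(s)/(1+\eps s)$ for $\eps>0$. By \eqref{eq:cutoff}, $\norm{\varphi_jm_\eps^*}_W\le C_\eps2^{-|j|}\norm{m^*}_{\MM_\Bl}$. So $m_\eps^*=\hat f$ with $f\in L^1(\R)$. As $m_\eps\in H^2(\Pi)$, the Paley--Wiener theorem shows that $f$ is supported in $[0,\infty)$ and $m_\eps=\LL f$.

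On $Y_0$, the operator $\int f(t)V_t\,dt$ is $\hat G\mapsto m_\eps^*\hat G$. Since $(1+i\eps\xi)^{-1}$ is the Fourier transform of a probability measure, Lemma~\ref{lem:strip} bounds its norm by $C\norm{m^*}_{\MM_X}$, uniformly in $\eps$. By Lemma~\ref{lem:max} the same bound holds on $Y_1$, where the operator maps $e_{n+1}$ to $m_\eps(n+1)e_{n+1}$. Let $\eps\to0$ on the span of these vectors, and apply Lemma~\ref{lem:model}.

\emph{Necessity.} Let $T$ be the operator of Lemma~\ref{lem:model}. By density it commutes with every $V_t$, $t\ge0$. It therefore preserves $\ker(L+s)$, and
\begin{equation}\label{eq:eigen}
Te_s=m(s)e_s,\qquad s\in\Pi,
\end{equation}
for some function $m$. Clearly $|m|\le\norm T$ and $m(n+1)=\mu_n$. Evaluation of \eqref{eq:eigen} at a point of $\Pi_1$ shows that $m$ is analytic.

Let $F\in\mathcal G$, and put $\phi(s)=\int_\R G(x)e^{-sx}dx$. This is an entire function with Gaussian decay in vertical strips. For $c>0$, Fourier inversion gives
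\[
F=\frac1{2\pi}\int_\R\phi(c+i\xi)e_{c+i\xi}\,d\xi,
\]
as a Bochner integral in $Y_1$. Apply $T$, evaluate at $u\in\Pi_1$, and let $c\to0$. By dominated convergence, $TF$ is the restriction to $\Pi_1$ of
\[
KF(u)=\frac1{2\pi}\int_\R m^*(\xi)\hat G(\xi)u^{-\gamma-i\xi}\,d\xi,\qquad u\in\Pi.
\]
The space $\mathcal G$ is invariant under $V_t$ for all real $t$, and $KV_t=V_tK$ on $\mathcal G$. Hence
\[
\norm{KF}_{Y_{e^{-t}}}=\norm{V_{-t}KF}_{Y_1}=\norm{TV_{-t}F}_{Y_1}\le\norm T\norm{V_{-t}F}_{Y_0}=\norm T\norm F_{Y_0}.
\]
Letting $t\to\infty$ gives $\norm{KF}_{Y_0}\le\norm T\norm F_{Y_0}$. Since $K$ is the map $\hat G\mapsto m^*\hat G$, Lemma~\ref{lem:strip} shows that $m^*\in\MM_X$ and $\norm{m^*}_{\MM_X}\lesssim\norm T$.
\end{proof}

\section{Proofs of Theorems \ref{th:spectrum} and \ref{th:natural}}

We write $T_m$ for the operator on $Y_1$ associated with a symbol $m$. By \eqref{eq:eigen}, $m\mapsto T_m$ is an injective algebra homomorphism. The next lemma is equivalent to the surjectivity results for the generators on $H^1$ and $D^1$ in \cite{GMOS}. We give a short proof in the present model.

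\begin{lemma}\label{lem:factor}
Let $a\in\Pi$ and $b_a(s)=(s-a)/(s+1)$. Then $T_{b_a}$ is surjective and has a one-dimensional kernel.
\end{lemma}

\begin{proof}
Testing on the $e_s$ gives $T_{b_a}=-(L+a)(I-L)^{-1}$. Since $\ker(L+a)=\C e_a$, we only have to show that $L+a$ is onto.

We claim that if $\re a>0$, $0<\theta\le1$ and $L+a-\theta$ is onto, then $L+a$ is onto. The operators $S_1^{-1}V_tS_1$, $t\in\R$, form a strongly continuous group of isometries of $Y_1$. Its generator $H\mapsto(u-1)H'+\gamma H$ has purely imaginary spectrum. So for $F\in Y_1$ there is $H\in Y_1$ with $(u-1)H'+(\gamma+a)H=F$. A computation gives
\[
(L+a)\bigl((1-u^{-1})H\bigr)=F+(1-\gamma-a)u^{-1}H.
\]
The functions $u^{-1}$, $u^{-\theta}$ and $u^{\theta-1}$ are bounded on $\Pi_1$, so they multiply $Y_1$ into itself. Choose $H_1$ with $(L+a-\theta)H_1=u^{\theta-1}H$. Then $(L+a)(u^{-\theta}H_1)=u^{-1}H$. Thus $F$ is in the range of $L+a$, as claimed.

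Now choose $\theta\in(0,1]$ such that $(\re a)/\theta$ is not an integer. The operator $L+a-n\theta$ is invertible as soon as $n\theta>\re a$, because $L$ generates a contraction semigroup. Finitely many applications of the claim finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:spectrum}]
Replacing $m$ by $m-\lambda$, we may take $\lambda=0$. If $m\not\equiv0$, the range of $T_m$ contains $e_s$ for a dense set of $s\in\Pi$. So $T_m$ has dense range, and $\Ha$ is injective.

We prove that $T_m$ is Fredholm if and only if $0\notin C(m)\cup\Sigma_X(m^*)$. Either condition implies that $m$ has finitely many zeros in $\Pi$. For the first, this is because each zero $s$ gives $e_s\in\ker T_m$. For the second, it is because the zeros cannot accumulate on $i\R$ or at infinity. So we may write
\[
m=bg,\qquad b=b_{a_1}\cdots b_{a_N},
\]
where $g\in H^\infty(\Pi)$ has no zeros in $\Pi$. Both $b^*$ and $1/b^*$ are Fourier transforms of measures, and $b\to1$ at infinity. Hence $g$ is a symbol, and
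\begin{equation}\label{eq:equiv}
0\notin C(m)\cup\Sigma_X(m^*)\iff0\notin C(g)\cup\Sigma_X(g^*)\iff1/g\text{ is a symbol}.
\end{equation}
By Lemma~\ref{lem:factor}, $T_b$ is surjective and has an $N$-dimensional kernel. If \eqref{eq:equiv} holds, then $T_g$ is invertible, and $T_m=T_gT_b$ has the same two properties.

Conversely, if $T_m$ is Fredholm, then so is $T_g$. Its range is closed and dense, so $T_g$ is onto. Its kernel is finite-dimensional and invariant under the semigroup $(V_t)$. If it were nonzero, it would contain an eigenvector of $L$, that is, some $e_s$ with $s\in\Pi$. This is impossible since $g(s)\ne0$. So $T_g$ is invertible. The $e_{n+1}$ are eigenvectors of its inverse, and hence $T_g^{-1}=T_h$ for a symbol $h$, by Theorem~\ref{th:bounded}. Then $gh=1$, and \eqref{eq:equiv} holds.

Passing to adjoints gives the essential spectrum of $\Ha$ and the codimension of the range. It follows that $\sigma(\Ha)=m(\Pi)\cup\ess(\Ha)$. This is the stated formula, because $\overline{m(\Pi)}=m(\Pi)\cup m(i\R)\cup C(m)$ and $m(i\R)\subset\Sigma_X(m^*)$.
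\end{proof}

\begin{proof}[Proof of Theorem \ref{th:natural}]
Let $\nu',\nu''$ correspond to $\mu',\mu''$ as in \eqref{eq:nu}, and put $m=\Me\mu$. Under either hypothesis, $(\widehat{\nu''})^n\in W$ for some $n$. In the second case this is because a power of $\widehat{\nu''}$ is in $L^2$, so the corresponding convolution power of $\nu''$ is absolutely continuous. In particular $\widehat{\nu''}$ vanishes at infinity, and so does its Poisson integral $\LL\nu''$. Therefore $C(m)=C(\LL\nu')$.

Write $\nu'=\sum c_l\delta_{x_l}$. By Dirichlet's approximation theorem there are $\xi_j\to\infty$ with $e^{-ix_l\xi_j}\to1$ for every $l$. Then $\LL\nu'(s+i\xi_j)\to\LL\nu'(s)$ for $s\in\Pi$, and so
\[
C(m)=\overline{\LL\nu'(\Pi)}.
\]
Let $\chi$ be a character of $\MM_X$ that vanishes on $W$. Then $\chi(\widehat{\nu''})=0$, so $\chi(m^*)=\sum c_l\chi(e^{-ix_l\,\cdot})$. The map $x\mapsto\chi(e^{-ix\,\cdot})$ is a bounded homomorphism from $\R$ to $\C\setminus\{0\}$, so it takes values in $\T$. By Kronecker's theorem it can be approximated on finite sets by the maps $x\mapsto e^{-ix\xi}$. Hence $\chi(m^*)\in\overline{\LL\nu'(i\R)}\subset C(m)$. We have shown that $\Sigma^\infty_X(m^*)\subset C(m)$. The result follows from Theorem~\ref{th:spectrum} and Lemma~\ref{lem:infinity}.

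If $\mu'=c\delta_1$, then $C(m)=\{c\}$ and $c=\lim_{x\to+\infty}m(x)=\mu(\{1\})$, which gives \eqref{eq:A}.
\end{proof}

\section{Proof of Theorem \ref{th:discs}}

We build a polynomial on a torus that has the required approximate eigenvalues. We then transplant a sequence of such polynomials to the line and multiply them together.

\subsection{A polynomial on a torus}

Tori carry normalized Haar measure. For a trigonometric polynomial $Q$ on $\T^d$, let $Q^{[i]}$ be the sum of the terms of $Q$ whose frequency has its last nonzero coordinate in position $i$. Equivalently, $Q^{[i]}=\E_iQ-\E_{i-1}Q$, where $\E_i$ integrates out the variables after the $i$th.

\begin{lemma}\label{lem:block}
Let $0<\eps\le1$, $\zeta\in\D\setminus\{0\}$ and $\delta>0$. There are trigonometric polynomials $Q,\Gamma,\Gamma'$ on some torus $\T^d$ with the following properties.
\begin{enumerate}[(i)]
\item $Q\ge0$, $\hat Q(0)=1$, and $|\hat Q(\alpha)|\le\delta$ for $\alpha\ne0$.
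\item $\norm{(Q^{*n})^{[i]}}_1\le2\eps^n$ for all $n\ge1$ and $1\le i\le d$.
\item Every frequency $\alpha$ of $\Gamma$ has $\alpha_d=1$, and $\norm{Q*\Gamma-\eps\zeta\Gamma}_1<\delta\norm\Gamma_1$.
\item Every frequency of $\Gamma'$ is nonzero with last nonzero coordinate equal to $1$, and $\norm{Q*\Gamma'-\sqrt\eps\,\zeta\Gamma'}_1<\delta\norm{\Gamma'}_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=|\zeta|$ and $\eta=\min\{\delta,\eps,1/4\}$, and fix an integer $N>10/\delta$. The integers $M$ and $\ell$ will be taken large in terms of these parameters. Let $q\ge0$ be a trigonometric polynomial on $\T$ with $\hat q(0)=1$ and $\hat q(1)=c$; a convex combination of $1$ and a Fej\'er kernel will do. Consider the Riesz products
\[
P_n(y)=\prod_{i=1}^M(1+2\eta^n\re y_i),\qquad y\in\T^M.
\]
They are strictly positive probability densities, and $P_n=P_1^{*n}$. Define probability densities on $\T^M\times\T$ by
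\[
U_n(y,z)=1-\eps^n+\eps^n\int_\T P_n(ay)\,q^{*n}(az)\,da.
\]
The integral retains those terms of $P_n(y)q^{*n}(z)$ whose frequency has coordinate sum zero. Hence $U_n=U_1^{*n}$. Put
\[
Q=P_1(v)\prod_{l=1}^\ell U_1(y^l,z_l),\qquad\text{so that}\qquad Q^{*n}=P_n(v)\prod_{l=1}^\ell U_n(y^l,z_l).
\]
Here $v,y^l\in\T^M$ and $z_l\in\T$, and the variables are ordered as $v,y^1,\dots,y^\ell,z_1,\dots,z_\ell$.

Every nonconstant term of $U_1$ involves $y$, so its coefficient is at most $\eta$ in modulus. This gives (i). In $(Q^{*n})^{[i]}$, the factor containing the $i$th variable is replaced by a difference of two of its partial averages, and the other factors become probability densities in separate variables. Since $\norm{U_n-1}_1\le2\eps^n$, and more precisely $U_n$ is a constant plus $\eps^n$ times a probability density, this difference has norm at most $2\eps^n$ for a factor $U_n$. For the factor $P_n$ it has norm at most $2\eta^n$. This gives (ii).

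\emph{Step 1: one factor.} The coefficients of $z^0$ and $z^1$ in $U_n$ are
\[
A_n(y)=1-\eps^n+\eps^n\int_\T P_n(ay)\,da,\qquad B_n(y)=(\eps c)^n\int_\T aP_n(ay)\,da.
\]
The function $A_n$ is a strictly positive probability density, $|B_n|\le c^nA_n$, and $\norm{B_n}_1\le(\eps c)^n$. Let $\psi(y)=(M\eta^n)^{-1}\sum_iy_i$. Under the density $P_n(ay)$, the coordinates $y_i$ are independent with mean $\eta^n\bar a$. So $\psi$ has mean $\bar a$ and variance at most $(M\eta^{2n})^{-1}$. For $M$ large and all $n\le N+1$, it follows that
\[
\int B_n\psi=(\eps c)^n,\qquad\int A_n|\psi|^2\le\eps^n+\frac1{M\eta^{2n}}\le2\eps^n.
\]
By the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:B}
\tfrac12\eps^nc^{2n}\le\int\frac{|B_n|^2}{A_n}\le c^n\norm{B_n}_1\le\eps^nc^{2n},\qquad1\le n\le N+1.
\end{equation}

\emph{Step 2: two orbits.} Put
\[
H_{n,l}=z_lB_n(y^l)\prod_{l'\ne l}A_n(y^{l'}),\qquad H_n=H_{n,\ell},\qquad H_n'=\ell^{-1/2}\sum_{l=1}^\ell H_{n,l}.
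\]
The polynomial $P_n(v)H_{n,l}$ is the part of $Q^{*n}$ whose frequency in $(z_1,\dots,z_\ell)$ is the $l$th unit vector. Therefore
\begin{equation}\label{eq:orbit}
Q*(P_nH_n)=P_{n+1}H_{n+1},\qquad Q*(P_nH'_n)=P_{n+1}H'_{n+1}.
\end{equation}
We claim that, for $\ell$ large and $1\le n\le N+1$,
\begin{equation}\label{eq:H}
\tfrac25(\eps c)^n\le\norm{H_n}_1\le(\eps c)^n,\qquad\tfrac25(\sqrt\eps\,c)^n\le\norm{H_n'}_1\le(\sqrt\eps\,c)^n.
\end{equation}
The first estimate follows from \eqref{eq:B}, as $\norm{H_n}_1=\norm{B_n}_1$. For the second, use $\prod_lA_n(y^l)$ as a probability density. Then $\norm{H_n'}_1=\E|Z|$, where
\[
Z=\ell^{-1/2}\sum_{l=1}^\ell z_l\frac{B_n(y^l)}{A_n(y^l)}.
\]
The terms of the sum are independent, rotation invariant and bounded by $1$. With $\beta^2=\int|B_n|^2/A_n$, we have $\E|Z|^2=\beta^2$ and, for $\ell$ large, $\E|Z|^4\le2\beta^4+\beta^2/\ell\le3\beta^4$. H\"older's inequality gives $\beta/\sqrt3\le\E|Z|\le\beta$. Now \eqref{eq:H} follows from \eqref{eq:B}, since $1/\sqrt6>2/5$.

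\emph{Step 3: approximate eigenvectors.} Under the density $P_n$, the average $M^{-1}\sum_iv_i$ has mean $\eta^n$ and variance at most $1/M$. For $M$ large, Chebyshev's inequality therefore gives disjoint sets $E_1,\dots,E_N\subset\T^M$ with $\int_{E_n}P_n\ge3/4$. For any functions $F_n$ that do not depend on $v$, we obtain
\begin{equation}\label{eq:disjoint}
\norm[\Big]{\sum_{n=1}^NP_n(v)F_n}_1\ge\sum_{n=1}^N\Bigl(\int_{E_n}P_n-\int_{\T^M\setminus E_n}P_n\Bigr)\norm{F_n}_1\ge\frac12\sum_{n=1}^N\norm{F_n}_1.
\end{equation}
Define
\[
\Gamma=\sum_{n=1}^N(\eps\zeta)^{-n}P_n(v)H_n,\qquad\Gamma'=\sum_{n=1}^N(\sqrt\eps\,\zeta)^{-n}P_n(v)H_n'.
\]
Their frequencies have the required form. By \eqref{eq:H} and \eqref{eq:disjoint}, both have norm at least $N/5$. By \eqref{eq:orbit}, the sums $Q*\Gamma-\eps\zeta\Gamma$ and $Q*\Gamma'-\sqrt\eps\,\zeta\Gamma'$ telescope, and by \eqref{eq:H} they have norm at most $2$. As $10/N<\delta$, this proves (iii) and (iv).
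\end{proof}

\subsection{Passage to the line}

For a function $P$ on $\T^d$ and $\tau>0$, write
\[
P_\tau(x)=P(e^{i\tau x},e^{i\tau^2x},\dots,e^{i\tau^dx}),\qquad x\in\R.
\]
Let $C_0=\sup_j\norm{\varphi_j}_W$.

\begin{lemma}\label{lem:line}
Let $f,g\in L^1(\R)$, and let $P,Q$ be trigonometric polynomials on $\T^d$. As $\tau\to\infty$,
\begin{enumerate}[(i)]
\item $\norm{fP_\tau}_1\to\norm f_1\norm P_1$;
\item $\norm{(fP_\tau)*(gQ_\tau)-(f*g)(P*Q)_\tau}_1\to0$;
\item $\limsup\norm{\widehat{fP_\tau}}_\infty\le\norm f_1\max_\alpha|\hat P(\alpha)|$;
\item $\limsup\norm{\widehat{fP_\tau}}_{\MM_\Bl}\le C_0\norm f_1\max_i\norm{P^{[i]}}_1$, provided that $\hat P(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha\in\Z^d$ has its last nonzero coordinate in position $i$, then $|\sum_k\alpha_k\tau^k|\sim|\alpha_i|\tau^i$. By the Riemann--Lebesgue lemma, $\int|f|\Phi_\tau\to\norm f_1\int\Phi$ for every character $\Phi$ of $\T^d$, and hence for every continuous $\Phi$. Taking $\Phi=|P|$ gives (i).

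For the other statements we may assume, by approximation in $L^1$, that $\hat f$ and $\hat g$ are supported in a common compact interval. For large $\tau$, the translates of this interval by the distinct frequencies involved are disjoint. This gives (iii), and shows that the difference in (ii) is zero. Moreover, for large $\tau$ the support of each $\varphi_j$ meets the Fourier support of at most one of the functions $f(P^{[i]})_\tau$. So (iv) follows from (i).
\end{proof}

We shall use the following observation twice. Let $f_j$ be probability densities on $[0,\infty)$ such that $\hat f_j$ converges uniformly. By L\'evy's continuity theorem, the limit is $\hat\nu$ for a probability measure $\nu$ on $[0,\infty)$. By the maximum principle, $\LL f_j\to\LL\nu$ uniformly on $\overline\Pi$, so $\LL\nu$ tends to $0$ at infinity in $\overline\Pi$. Also,
\begin{equation}\label{eq:tail}
\norm{\nu*g-f_j*g}_1\le\sum_{i>j}\norm{(f_i-f_{i-1})*g}_1,\qquad g\in L^1(\R).
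\end{equation}
Indeed, if the sum is finite, then $f_i*g$ converges in $L^1$, and the Fourier transform of its limit is $\hat\nu\hat g$.

\begin{proof}[Proof of Theorem \ref{th:discs}]
Put $\eps=(r_1/r_2)^2$ and $\delta_j=2^{-j}\delta$. Let $(\zeta_j)_{j\ge1}$ be a sequence in $\D\setminus\{0\}$ that accumulates at every point of $\overline\D$. Start with $f_0(x)=e^{-x}\mathbf 1_{x\ge0}$ and $l_0=0$. For $j\ge1$ we construct probability densities $f_j$ on $[0,\infty)$, unit vectors $g_j,g_j'\in L^1(\R)$, and integers $l_j>l_{j-1}$ with the following properties, where $h_{j,n}=\hat f_j^{\,n}-\hat f_{j-1}^{\,n}$.
\begin{enumerate}[(a)]
\item $\norm{\hat f_j-\hat f_{j-1}}_\infty\le\delta_j$.
\item $\norm{h_{j,n}}_{\MM_\Bl}\le3C_0\eps^n$ for $1\le n\le j$.
\item $\norm{\varphi_lh_{j,n}}_W\le\delta_j$ for $1\le n\le j$, unless $l_{j-1}<|l|\le l_j$.
\item $\norm{(f_j-f_{j-1})*g}_1\le\delta_j$ for $g\in\{g_i,g_i':i<j\}$.
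\item $\norm{f_j*g_j-\eps\zeta_jg_j}_1\le\delta_j$ and $\norm{f_j*g_j'-\sqrt\eps\,\zeta_jg_j'}_1\le\delta_j$.
\item $\supp\hat g_j\subset[R_j,2R_j]$ for some $R_j\ge j$, and $\supp\widehat{g_j'}\subset[j,\infty)$.
\end{enumerate}

Suppose that the first $j-1$ steps have been made, and write $f=f_{j-1}$. Take $Q,\Gamma,\Gamma'$ from Lemma~\ref{lem:block}, with parameters $\eps$, $\zeta_j$ and $\delta_j/2$. Let $\psi$ be a Fej\'er kernel on $\R$, spread out so far that $\norm{f*\psi-\psi}_1<\delta_j/2$. Thus $\norm\psi_1=1$ and $\hat\psi$ has compact support. Define $f_j,g_j,g_j'$ by normalizing in $L^1$ the functions
\[
fQ_\tau,\qquad\psi\Gamma_\tau,\qquad\psi\Gamma'_\tau.
\]
We check that a sufficiently large $\tau$ works. By Lemma~\ref{lem:line}(i) and (ii), for each fixed $n$,
\[
f_j^{*n}-f^{*n}=f^{*n}\cdot(Q^{*n}-1)_\tau+o(1)\quad\text{in }L^1.
\]
So (a) and (b) follow from Lemma~\ref{lem:line}(iii), (iv) and Lemma~\ref{lem:block}(i), (ii). Lemma~\ref{lem:line}(ii), with one polynomial equal to $1$, shows that $(f_j^{*n}-f^{*n})*g\to0$ in $L^1$ for every fixed $g\in L^1$. This gives (d), and also (c) for $|l|\le l_{j-1}$. Next,
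\[
\limsup_{\tau\to\infty}\norm{f_j*g_j-\eps\zeta_jg_j}_1\le\frac{\norm{f*\psi-\psi}_1\norm{Q*\Gamma}_1+\norm{Q*\Gamma-\eps\zeta_j\Gamma}_1}{\norm\Gamma_1}<\delta_j,
\]
and the same argument applies to $g_j'$. This gives (e). Property (f) follows from the form of the frequencies of $\Gamma$ and $\Gamma'$. Now fix $\tau$. Since $h_{j,n}\in W$, we can choose $l_j$ so large that (c) holds for $|l|>l_j$. This completes the construction.

By (a), the $f_j$ have a limit $\nu$ as in the observation above, and $|\LL\nu(s)-(1+s)^{-1}|\le\delta$ on $\overline\Pi$. For $J\ge n$ we have $\hat\nu^n=\hat f_J^{\,n}+\sum_{j>J}h_{j,n}$. Each $l$ is exceptional in (c) for at most one $j$. So (b) and (c) give
\[
\limsup_{|l|\to\infty}\norm{\varphi_l\hat\nu^n}_W\le3C_0\eps^n+\delta_J.
\]
Let $J\to\infty$. By \eqref{eq:rho}, $\varrho_\Bl(\hat\nu)\le\eps$ and $\varrho_\BM(\hat\nu)\le\sqrt\eps$.

On the other hand, by (d) and \eqref{eq:tail}, the inequalities in (e) hold with $\nu$ in place of $f_j$ and $2\delta_j$ in place of $\delta_j$. Apply Lemma~\ref{lem:test} along subsequences on which $\zeta_j$ converges. Together with the upper bounds, this gives
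\[
\Sigma^\infty_\Bl(\hat\nu)=\eps\overline\D,\qquad\Sigma^\infty_\BM(\hat\nu)=\sqrt\eps\,\overline\D.
\]
Finally, put $c=r_2^2/r_1\le1$, so that $c\eps=r_1$ and $c\sqrt\eps=r_2$. Let $\mu$ correspond, as in \eqref{eq:nu}, to the probability measure $c\nu+(1-c)f_0\,dx$, and let $m=\Me\mu$. Then $|m(s)-(1+s)^{-1}|\le\delta$ and $C(m)=\{0\}$. Since $\hat f_0\in W$, we have $\Sigma^\infty_\Bl(m^*)=r_1\overline\D$ and $\Sigma^\infty_\BM(m^*)=r_2\overline\D$. The result follows from Theorem~\ref{th:spectrum} and Lemma~\ref{lem:infinity}.
\end{proof}

\section{Proof of Theorem \ref{th:decay}}\label{sec:decay}

The construction is again inductive. The inductive step is the following.

\begin{lemma}\label{lem:random}
Let $\omega$ be as in Theorem~\ref{th:decay}, let $f\in C_c^\infty(0,1)$ be a probability density, and let $N\ge1$ be an integer. For all large integers $M$ there are a probability density $F_M\in C_c^\infty(0,1)$ and a unit vector $G_M\in L^1(\R)$ such that, with $R=M^{2N+2}$,
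\[
\supp\hat G_M\subset[R,2R],\qquad\norm{F_M*G_M+G_M}_1\le3/N.
\]
Moreover, as $M\to\infty$,
\[
\sup_\xi\frac{|\hat F_M(\xi)-\hat f(\xi)|}{\omega(|\xi|)}\to0,\qquad\norm{(F_M-f)*g}_1\to0\quad\text{for every }g\in L^1(\R).
\]
\end{lemma}

\begin{proof}
Put $h=M^{-2N-3}$. Choose $x_1,\dots,x_M$ independently with density $f$, and let $\kappa=M^{-1}\sum\delta_{x_i}$. With probability tending to $1$, we have
\begin{align}
\Bigl|\sum\alpha_ix_i\Bigr|&>M^{-2N-1}&&\text{for all }\alpha\in\Z^M\text{ with }0<\sum|\alpha_i|\le2N,\label{eq:sep}\\
|\hat\kappa(\xi)-\hat f(\xi)|&\le3M^{-1/3}&&\text{for all }|\xi|\le h^{-2}.\label{eq:hoeff}
\end{align}
Indeed, there are at most $(2M+1)^{2N}$ vectors $\alpha$ in \eqref{eq:sep}, and each fails with probability at most $2\norm f_\infty M^{-2N-1}$. For fixed $\xi$, Hoeffding's inequality shows that $|\hat\kappa(\xi)-\hat f(\xi)|>M^{-1/3}$ with probability at most $4\exp(-M^{1/3}/4)$. Since $\hat\kappa-\hat f$ is $2$-Lipschitz, a union bound over a grid of mesh $1/M$ gives \eqref{eq:hoeff}. Fix points of $\supp f$ with both properties.

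Let $F_M=\kappa*f_h$, where $f_h(x)=h^{-1}f(x/h)$. For large $M$ this is a probability density in $C_c^\infty(0,1)$. With constants depending only on $f$,
\[
|\hat F_M(\xi)-\hat f(\xi)|\lesssim
\begin{cases}
M^{-1/3}+h,&|\xi|\le h^{-2},\\
(h|\xi|)^{-1}\le|\xi|^{-1/2},&|\xi|>h^{-2}.
\end{cases}
\]
As $h^{-2}$ is a fixed power of $M$, the assumption on $\omega$ gives the first limit. In particular $F_M\to f$ weakly as measures on $[0,1]$. The second limit follows because $x\mapsto g(\cdot-x)$ is continuous from $[0,1]$ to $L^1$.

Fix a unit vector $\psi\in L^1$ with $\supp\hat\psi\subset[1,2]$, and put
\[
\psi_M(x)=R\psi(Rx),\qquad G=\sum_{n=0}^{N-1}(-1)^n\kappa^{*n}*\psi_M.
\]
By \eqref{eq:sep}, the measure $\sum_{n<N}(-1)^n\kappa^{*n}$ has total variation $N$, and its atoms are more than $M/R$ apart. Hence
\[
\norm G_1\ge N\Bigl(1-2\int_{|x|>M/2}|\psi|\Bigr)=N-o(1).
\]
The sum $\kappa*G+G$ telescopes and has norm at most $2$. Since $hR\to0$, we also have $\norm{F_M*G-\kappa*G}_1\le N\norm{f_h*\psi_M-\psi_M}_1\to0$. So $G_M=G/\norm G_1$ has the required properties.
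\end{proof}

\begin{proof}[Proof of Theorem \ref{th:decay}]
Start with any probability density $f_0\in C_c^\infty(0,1)$, and apply Lemma~\ref{lem:random} repeatedly, with $N=j$ at the $j$th step. We obtain probability densities $f_j$ and unit vectors $g_j\in L^1$ such that $\supp\hat g_j\subset[R_j,2R_j]$ with $R_j\ge j$, and
\begin{gather*}
|\hat f_j(\xi)-\hat f_{j-1}(\xi)|\le2^{-j}\omega(|\xi|),\qquad\norm{f_j*g_j+g_j}_1\le3/j,\\
\norm{(f_j-f_{j-1})*g_i}_1\le2^{-j}\quad\text{for }i<j.
\end{gather*}
The limit $\nu$ is a probability measure with $|\hat\nu(\xi)|\lesssim\omega(|\xi|)$. By \eqref{eq:tail}, $\norm{\nu*g_j+g_j}_1\to0$. Lemmas~\ref{lem:test} and~\ref{lem:infinity} give $-1\in\Sigma^\infty_\Bl(\hat\nu)\subset\Sigma^\infty_\BM(\hat\nu)$. If $\mu$ corresponds to $\nu$, then $-1\in\ess(\Ha_\mu)$ on both spaces, by Theorem~\ref{th:spectrum}.

The function $m=\LL\nu$ tends to $0$ at infinity, so $\overline{m(\Pi)}=m(\overline\Pi)\cup\{0\}$. If $m(s)=-1$ for some $s\in\overline\Pi$, then $e^{-sx}=-1$ for $\nu$-almost every $x$. This gives $s\ne0$ and $m(2ns)=1$ for all $n\ge1$, a contradiction.
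\end{proof}

\section{Examples}\label{sec:examples}

None of the following matrices is covered by Theorem A. The statements hold on both BMOA and $\Bl$.

\subsection{Euler means and truncated Ces\`aro means}

Let $0<r<1$. The Euler matrix is $\Ha_\mu$ with $\mu=\delta_r$, and its symbol is $r^{s-1}$. Theorem~\ref{th:natural} gives
\[
\sigma(\Ha_\mu)=\ess(\Ha_\mu)=r^{-1}\overline\D.
\]
For Lebesgue measure on $[r,1]$ the symbol is $(1-r^s)/s$, which is unbounded in every sector larger than $\Pi$. The formulas \eqref{eq:A} nevertheless hold, by the same theorem.

\subsection{Imaginary powers}

Let $\beta\in\R\setminus\{0\}$ and $\mu_n=(n+2)^{i\beta}$. This sequence diverges, so it is not the moment sequence of a finite measure. Put $m(s)=(1+s)^{i\beta}$. For $\lambda\notin\overline{m(i\R)}$, the functions $k=m^*$ and $k=1/(\lambda-m^*)$ satisfy $|k^{(l)}(\xi)|\le C_l(1+|\xi|)^{-l}$ for all $l\ge0$. Such functions are multipliers of $h^1$ \cite[Section 2.3.7]{Tr}. So $\Ha$ is bounded, and $\Sigma_X(m^*)=\overline{m(i\R)}$. The sets $C(m)$ and $\overline{m(\Pi)}$ are the same closed annulus, and Theorem~\ref{th:spectrum} gives
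\[
\sigma(\Ha)=\ess(\Ha)=\{\lambda\in\C:e^{-\pi|\beta|/2}\le|\lambda|\le e^{\pi|\beta|/2}\}.
\]

\appendix
\section{Hardy and Bergman spaces of a strip}

\begin{proof}[Proof of Lemma \ref{lem:strip}]
With $G$ as in \eqref{eq:strip}, put $N(y)=\norm{G(\cdot+iy)}_1$ for $|y|<\pi/2$. A change of variables gives
\[
\norm F_{A^1(\Pi)}=\int_{-\pi/2}^{\pi/2}N(y)\,dy.
\]
A theorem of Sedletskii \cite{Se} states that an analytic function belongs to $H^1(\Pi)$ if and only if the integrals of its modulus over the rays from the origin are uniformly bounded, with equivalence of norms. That is,
\[
\norm F_{H^1(\Pi)}\asymp\sup_{|y|<\pi/2}N(y).
\]
In both cases, subharmonicity shows that on each smaller closed strip $N(y)\lesssim\norm F_{Y_0}$ and $G$ tends to $0$ at infinity. This proves the first assertion. By Cauchy's theorem, the Fourier transform of $G(\cdot+iy)$ is $e^{-y\xi}\hat G$. We describe $Y_0$ in terms of
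\[
\Phi(\xi)=\cosh(\pi\xi/2)\hat G(\xi).
\]

\emph{The Hardy space.} The map $y\mapsto G(\cdot+iy)\in L^1$ extends continuously to $[-\pi/2,\pi/2]$. This is clear for $F=(u+1)^{-n-2}$, and follows in general by density. So $e^{\pm\pi\xi/2}\hat G\in W$. Conversely, any function $\hat G$ with this property defines, by Fourier inversion, an analytic function $G$ in the strip, and
\[
e^{-y\xi}=\frac{\sinh((\pi/2+y)\xi)}{\sinh\pi\xi}\,e^{-\pi\xi/2}+\frac{\sinh((\pi/2-y)\xi)}{\sinh\pi\xi}\,e^{\pi\xi/2}.
\]
The two quotients are the Fourier transforms of the Poisson kernels of the strip, and have $W$-norm at most $1$. Hence
\[
\norm F_{H^1(\Pi)}\asymp\norm{e^{\pi\xi/2}\hat G}_W+\norm{e^{-\pi\xi/2}\hat G}_W\asymp\norm\Phi_W+\norm{\tanh(\pi\xi/2)\Phi}_W.
\]
So $F\mapsto\Phi$ is an isomorphism of $H^1(\Pi)$ onto the space of Fourier transforms of $h^1$. The assertion about multipliers follows.

\emph{The Bergman space.} Let $j\ge1$ and $\theta=y+\pi/2\in(0,\pi)$. Then $e^{y\xi}\cosh(\pi\xi/2)=\frac12e^{\theta\xi}(1+e^{-\pi\xi})$. Applying \eqref{eq:cutoff} to this function and to its reciprocal gives
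\[
\norm{\varphi_j\Phi}_W\lesssim N(y)\quad\text{if }\theta\le2^{-j},\qquad
\norm{\varphi_je^{-y\xi}\hat G}_W\lesssim e^{-2^j\theta/8}\norm{\varphi_j\Phi}_W\quad\text{for all }\theta.
\]
The same estimates hold for $j=0$, and symmetric ones hold for $j\le-1$. Integrate the first over $2^{-|j|-1}<\theta<2^{-|j|}$ and the second over $0<\theta<\pi$, and sum in $j$. We obtain
\[
\norm F_{A^1(\Pi)}\asymp\sum_{j\in\Z}2^{-|j|}\norm{\varphi_j\Phi}_W.
\]
Every $\Phi$ for which this sum is finite comes from some $F\in A^1(\Pi)$, since the second estimate shows that the functions corresponding to the pieces $\varphi_j\Phi$ form an absolutely convergent series. Finally,
\[
\norm{\varphi_jk\Phi}_W\le\sum_{|l-j|\le1}\norm{\varphi_lk}_W\norm{\varphi_j\Phi}_W,
\]
so every $k\in\MM_\Bl$ acts boundedly. Testing on $\Phi=\varphi_j$ gives the converse.

\emph{Density.} The group $(V_t)$ on $Y_0$ is strongly continuous and isometric. Convolving $G$ with Fej\'er kernels therefore shows that the functions with compactly supported $\hat G$ are dense. For such a function, $e^{\xi^2/4}\hat G\in W$, so $G(w)=\int h(t)e^{-(w-t)^2}dt$ for some $h\in L^1(\R)$. The corresponding $F$ is a Bochner integral of elements of $\mathcal G$, and so lies in the closure of $\mathcal G$.
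\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} L. Abadias and J. Oliva-Maza, \emph{Spectral sets of generalized Hausdorff matrices on spaces of holomorphic functions on $\D$}, J. Funct. Anal. \textbf{286} (2024).

\bibitem{De} J. A. Deddens, \emph{On spectra of Hausdorff operators on $l^2_+$}, Proc. Amer. Math. Soc. \textbf{72} (1978), 74--76.

\bibitem{Du} P. L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.

\bibitem{FJ} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990), 34--170.

\bibitem{GMOS} P. Galanopoulos, A. Mahillo, J. Oliva-Maza and A. G. Siskakis, \emph{Hausdorff matrices on the BMOA and Bloch spaces}, arXiv preprint, October 2026.

\bibitem{GP} P. Galanopoulos and M. Papadimitrakis, \emph{Hausdorff and quasi-Hausdorff matrices on spaces of analytic functions}, Canad. J. Math. \textbf{58} (2006), 548--579.

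\bibitem{GS} P. Galanopoulos and A. G. Siskakis, \emph{Hausdorff matrices and composition operators}, Illinois J. Math. \textbf{45} (2001), 757--773.

\bibitem{Go} D. Goldberg, \emph{A local version of real Hardy spaces}, Duke Math. J. \textbf{46} (1979), 27--42.

\bibitem{Sem} IMPAN seminar abstract, reporting joint work with F. Nazarov, \url{https://old.impan.pl/~biuletyn/st-oc30.html}.

\bibitem{Ko} T. W. K\"orner, \emph{Fourier transforms of measures and algebraic relations on their supports}, Ann. Inst. Fourier \textbf{59} (2009), 1291--1319.

\bibitem{Le} G. Leibowitz, \emph{Discrete Hausdorff transformations}, Proc. Amer. Math. Soc. \textbf{38} (1973), 541--544.

\bibitem{OWZ} P. Ohrysko, M. Wojciechowski and B. Zawalski, \emph{The $H^1(\T^d)$-multiplier norm of Rajchman measures, Zafran-type phenomena, and Walsh--Stieltjes series}, arXiv:2206.06958.

\bibitem{Se} A. M. Sedletskii, \emph{An equivalent definition of $H^p$ spaces in the half-plane and some applications}, Math. USSR-Sb. \textbf{25} (1975), 69--76.

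\bibitem{SW} A. L. Shields and L. J. Wallen, \emph{The commutants of certain Hilbert space operators}, Indiana Univ. Math. J. \textbf{20} (1971), 777--788.

\bibitem{Tr} H. Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.

\bibitem{WP} N. Wiener and H. R. Pitt, \emph{On absolutely convergent Fourier--Stieltjes transforms}, Duke Math. J. \textbf{4} (1938), 420--436.

\bibitem{Za} M. Zafran, \emph{Measures as convolution operators on Hardy and Lipschitz spaces}, Bull. Amer. Math. Soc. \textbf{81} (1975), 503--505.

\bibitem{Zh} K. Zhu, \emph{Operator theory in function spaces}, 2nd ed., American Mathematical Society, 2007.

\end{thebibliography}

\end{document}
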